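\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\qp}{q_{\mathrm P}}
\newcommand{\ap}{\alpha_{\mathrm P}}
\newcommand{\FT}{F_N^{\mathrm{TAP}}}
\newcommand{\bs}{\bar\sigma}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{A short proof of the TAP representation\\ in the mixed $p$-spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Panchenko proved that the free energy of the mixed $p$-spin model with Ising spins is the maximum of the TAP free energy over magnetizations whose self-overlap lies at or beyond the top of the support of the Parisi measure. We give a short proof, for every mixture and external field, whose only input from spin glass theory is the Parisi formula for the original model. Both bounds come from one Guerra interpolation. The sign of its remainder gives the upper bound. Its sharpness for Ising spins produces measures with concentrated overlap, and a first moment estimate at their barycentres gives the lower bound. The same estimate yields the TAP formula for the pure states of generic models.
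\end{abstract}

\section{Introduction and main results}

Thouless, Anderson and Palmer \cite{TAP} proposed to compute the free energy of the Sherrington-Kirkpatrick model from a function of the local magnetizations, made of the energy, the entropy of independent spins and the Onsager correction. Their formula is valid only in part of the space of magnetizations. Chen and Panchenko \cite{CP} showed that, for all mixed $p$-spin models, it suffices to keep the self-overlap to the right of the support of the Parisi measure. They first establish a zero-temperature Parisi formula for soft spins, building on Jagannath-Sen \cite{JS} and on the Parisi formula for general spin distributions. They then solve the resulting variational problem by stochastic control.

Other approaches have appeared since. Subag \cite{Subag} introduced the free energy of many nearly orthogonal replicas in a band. Chen-Panchenko-Subag \cite{CPS} computed it for Ising spins and obtained a generalized TAP representation, from which they recover a form of the classical one. Pei \cite{Pei} combines their band theorem with Ramsey's theorem, at a self-overlap that depends on the disorder. Belius \cite{Belius} used annealed estimates to bound the free energy by the unconstrained maximum of the TAP free energy. For mixtures that are convex on $[-1,1]$, Boursier \cite{Boursier} gave a direct upper bound on the maximum of the generalized TAP free energy, by Slepian's inequality on a Ruelle cascade and Fenchel's inequality.

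Here we prove the theorem of \cite{CP}, odd interactions included, from the Parisi formula for $\pm1$ spins and standard Gaussian inequalities. Given that formula, we need no formula for soft spins or bands, no optimality conditions for the Parisi measure, no cascades, no positivity principle and no approximation by generic models.

Several ingredients are borrowed. The interpolations are those of Guerra \cite{Guerra} and Guerra-Toninelli \cite{GT}, and our upper bound is close in spirit to \cite{Boursier}. Using many replicas to pay for the choice of a magnetization is Subag's idea, and Proposition \ref{prop:bar} is an entropic version of the annealed bounds in \cite{Subag,CPS,Belius}. Lemma \ref{lem:conc} adapts the covariance bound of stochastic localization \cite{Eldan,EM} to the Parisi recursion. Related estimates, conditional on the levels of the recursion, appear in recent work; see Aronow-Lopatto \cite{AL}, Engler-Ko \cite{EK} and the references there. Our contribution is to combine these ideas so that both halves of the theorem follow from a single sum rule.

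\subsection{TAP free energy representation}

Let $\xi(s)=\sum_{p\ge2}\beta_p^2s^p$, where $0<\xi(2)<\infty$, and let $h\in\Reals$. For $m\in[-1,1]^N$, set
\[
X_N(m)=\sum_{p\geq 2}\frac{\beta_p}{N^{(p-1)/2}}\sum_{i_1,\ldots,i_p\leq N}g_{i_1,\ldots,i_p}m_{i_1}\cdots m_{i_p},
\qquad
H_N(m)=X_N(m)+h\sum_{i\le N}m_i,
\]
with independent standard Gaussian coefficients. Then $\e X_N(m)X_N(m')=N\xi(R(m,m'))$, where $R(m,m')=m\cdot m'/N$. On $\Sigma_N=\{-1,+1\}^N$ we have the free energy and the Gibbs measure
\[
F_N=\frac1N\log\sum_{\sigma\in\Sigma_N}e^{H_N(\sigma)},\qquad G_N(\sigma)=e^{H_N(\sigma)-NF_N}.
\]
Throughout, $L$ denotes a constant that depends only on $\xi$ and $h$ and may change from line to line.

For a distribution function $\alpha$ on $[0,1]$, let $\Phi_\alpha$ solve
$\partial_s\Phi_\alpha=-\frac12\xi''(s)\bigl(\partial_{xx}\Phi_\alpha+\alpha(s)(\partial_x\Phi_\alpha)^2\bigr)$ with $\Phi_\alpha(1,x)=\log2\ch x$, and define
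\[
\PP(\alpha)=\Phi_\alpha(0,h)-\frac12\int_0^1s\xi''(s)\alpha(s)\,ds.
\]
For a step function $\alpha$ the equation is solved by the Cole-Hopf transformation. The functional extends to all $\alpha$ by Guerra's estimate \cite{Guerra},
\begin{equation}\label{eq:lip}
|\PP(\alpha)-\PP(\alpha')|\le L\int_0^1|\alpha(s)-\alpha'(s)|\,ds.
\end{equation}
The Parisi formula \cite{Tal,Pan14} states that
\begin{equation}\label{eq:parisi}
F:=\lim_{N\to\infty}\e F_N=\min_\alpha\PP(\alpha).
\end{equation}
The minimizer $\ap$, which is unique \cite{AC}, is the Parisi measure. We write $\qp$ for the largest point of its support.

Introduce the functions
\[
I(a)=\frac{1+a}2\log\frac{1+a}2+\frac{1-a}2\log\frac{1-a}2,\qquad
C(u)=\frac12\bigl(\xi(1)-\xi(u)-\xi'(u)(1-u)\bigr).
\]
The TAP free energy of $m\in[-1,1]^N$ is
\[
\FT(m)=\frac{\Gamma_N(m)}N+C(R(m,m)),\qquad\text{where}\quad \Gamma_N(m)=H_N(m)-\sum_{i\le N}I(m_i).
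\]
For a closed interval $Q$, always understood to be intersected with $[0,1]$, let
\[
T_N(Q)=\e\max_{m\in[-1,1]^N:\,R(m,m)\in Q}\FT(m).
\]

\begin{theorem}[{\cite[Theorem 1]{CP}}]\label{thm:main}
For every $\xi$ and $h$ as above, the following limits exist and
\[
F=\lim_{\eps\downarrow0}\lim_{N\to\infty}T_N\bigl([\qp-\eps,1]\bigr)
=\lim_{\eps\downarrow0}\lim_{N\to\infty}T_N\bigl([\qp-\eps,\qp+\eps]\bigr).
\]
\end{theorem}

The proof runs Guerra's interpolation on a finite subset $S$ of the cube. When $S$ is a net of magnetizations, we drop the remainder and obtain the upper bound. When $S=\Sigma_N$, the Parisi formula forces the remainder to be small. The interpolation then supplies a random measure that is close to $G_N$ in entropy and whose overlap concentrates near $\qp$. The barycentre of this measure gives the lower bound.

\subsection{TAP free energy for pure states}

The last step rests on an inequality that holds for every $N$. We write $\la\,\cdot\,\ra_\mu$ for the average over independent samples from a probability measure $\mu$, and $\KL(\mu|G_N)=\sum_\sigma\mu(\sigma)\log(\mu(\sigma)/G_N(\sigma))$.

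\begin{proposition}\label{prop:bar}
Let $\mu$ be a random probability measure on $\Sigma_N$, depending on the disorder in any way, and let $b=\la\sigma\ra_\mu$. For every $q\in[0,1]$,
\[
\e\FT(b)\ge\e F_N-\frac1N\e\KL(\mu|G_N)-L\Bigl(\e\bigl\la|R(\sigma^1,\sigma^2)-q|\bigr\ra_\mu\Bigr)^{1/5}.
\]
\end{proposition}

This also gives the second main result of \cite{CP}, without the computation of spin distributions used there. The model is called generic if the constants and the monomials $s^p$ with $\beta_p\ne0$ span a dense subspace of $C[-1,1]$. For $\sigma\in\Sigma_N$, let $m(\sigma)$ be the barycentre of $G_N$ conditioned on the set $\Sigma_N(\sigma)=\{\rho\in\Sigma_N:R(\sigma,\rho)\ge\qp-\eps\}$.

\begin{theorem}[{\cite[Theorem 4]{CP}}]\label{thm:pure}
If the model is generic, then
\[
\lim_{\eps\downarrow0}\limsup_{N\to\infty}\e\bigl\la\bigl(\FT(m(\sigma))-F_N\bigr)^2\bigr\ra_{G_N}=0.
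\]
\end{theorem}

\section{A sum rule for soft spins}\label{sec:sum}

\subsection{The statement of the sum rule}

Let $S\subset[-1,1]^N$ be finite and nonempty, and let $x=(x_m)_{m\in S}$ be a real vector. Fix integers $k\ge K\ge1$ and variances $\tau_0,\ldots,\tau_{k-1}\ge0$, and put $\zeta_j=j/K$ and $\lambda=\zeta_k$. With $z$ a standard Gaussian vector in $\Reals^N$, define for $y\in\Reals^N$
\begin{equation}\label{eq:rec}
\Psi_k(y)=\frac1\lambda\log\sum_{m\in S}e^{\lambda(x_m+y\cdot m)},\qquad
\Psi_j(y)=\frac1{\zeta_j}\log\e_z e^{\zeta_j\Psi_{j+1}(y+\sqrt{\tau_j}z)}\quad(0\le j<k).
\end{equation}
For $j=0$ this means $\Psi_0(y)=\e_z\Psi_1(y+\sqrt{\tau_0}z)$. We abbreviate $\Psi=\Psi_0(0)$.

When all $\tau_j>0$, the recursion defines a Markov chain. Start from $Y_0=0$ and, given $Y_j$, draw $Y_{j+1}$ from the density proportional to $e^{-V_j}$, where
\[
V_j(y)=\frac{|y-Y_j|^2}{2\tau_j}-\zeta_j\Psi_{j+1}(y).
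\]
Finally, draw $m\in S$ with probability proportional to $e^{\lambda(x_m+Y_k\cdot m)}$. If $x$ is random, all this is done conditionally on the disorder. Let $\e_j$ and $\Var_j$ be the expectation and variance given the disorder and $Y_0,\ldots,Y_j$. Let $\mu_j$ be the corresponding conditional law of $m$, and set
\[
\la\,\cdot\,\ra_j=\la\,\cdot\,\ra_{\mu_j},\qquad b_j=\e_jm,\qquad r_j=R(b_j,b_j)\in[0,1].
\]

For the interpolation, suppose that $R(m,m)\in[u,u+1/N]$ on $S$ for some $u\in[0,1]$. Take
\[
0=q_0\le q_1\le\cdots\le q_K=\cdots=q_k=u,
\]
and let $\alpha$ be the distribution function of $K^{-1}\sum_{j=1}^K\delta_{q_j}$. For $t\in[0,1]$, choose
\begin{equation}\label{eq:path}
x_m=\Gamma_N(m)-(1-\sqrt t)X_N(m),\qquad
\tau_j=(1-t)\bigl(\xi'(q_{j+1})-\xi'(q_j)\bigr)+\frac{K^2}N.
\end{equation}
The remainder is expressed through
\[
D(r,q)=\xi(r)-\xi(q)-\xi'(q)(r-q),\qquad r,q\in[0,1].
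\]
Since $\xi$ is strictly convex on $[0,1]$, we have $D(r,q)\ge0$, with equality only if $r=q$.

\begin{proposition}\label{prop:sum}
With the choices \eqref{eq:path},
\[
\frac1{\lambda N}\e\log\sum_{m\in S}e^{\lambda\Gamma_N(m)}+C(u)+\frac1{2K}\sum_{j=1}^k\int_0^1\e D(r_j,q_j)\,dt
\le\PP(\alpha)+\frac{\log|S|}{\lambda N}+\frac LK+\frac{Lk^3}N.
\]
If $S=\Sigma_N$ and $k=K$, the term with $\log|S|$ can be omitted.
\end{proposition}

\subsection{Derivatives and concentration of the overlap}

In this subsection all $\tau_j>0$. For $f:S\to\Reals$, let $\partial_f$ be the derivative in $x$ in the direction $f$. The derivative in $y$ in a direction $v$ is the special case $f(m)=v\cdot m$.

\begin{lemma}\label{lem:der}
At the point $y=Y_j$,
\begin{equation}\label{eq:der}
\partial_f\Psi_j=\e_jf,\qquad \partial_f^2\Psi_j=\zeta_j\Var_jf+\frac1K\sum_{i=j+1}^k\e_j\Var_if.
\end{equation}
Moreover,
\begin{equation}\label{eq:tau}
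\partial_{\tau_j}\Psi=\frac12\e_0\Bigl(\lambda|m|^2-\frac1K\sum_{i=j+1}^k|b_i|^2\Bigr)\in\Bigl[0,\frac{\lambda N}2\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
For $j=k$, \eqref{eq:der} is immediate. Differentiating \eqref{eq:rec} gives
\[
\partial_f\Psi_j=\e_j\partial_f\Psi_{j+1},\qquad
\partial_f^2\Psi_j=\e_j\partial_f^2\Psi_{j+1}+\zeta_j\Var_j(\partial_f\Psi_{j+1}).
\]
So \eqref{eq:der} follows by downward induction from $\Var_jf=\e_j\Var_{j+1}f+\Var_j(\e_{j+1}f)$. In the same way, the heat equation gives
$\partial_{\tau_j}\Psi=\frac12\e_0\bigl(\Delta\Psi_{j+1}+\zeta_j|\nabla\Psi_{j+1}|^2\bigr)(Y_{j+1})$.
Inserting \eqref{eq:der} with $f(m)=m_1,\ldots,m_N$ yields the identity in \eqref{eq:tau}. The bounds hold because $\e_0|b_i|^2\le\e_0|m|^2\le N$.
\end{proof}

Suppose that $x$ is a deterministic vector plus $\sqrt t\,x^1+\sqrt{1-t}\,x^0$, where $x^1,x^0$ are independent centered Gaussian vectors with covariances $c^1,c^0$. Put $c=c^1-c^0$. For fixed $\tau_j$, Gaussian integration by parts and \eqref{eq:der} with $j=0$ give
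\begin{equation}\label{eq:gauss}
\frac d{dt}\e\Psi=\frac1{2K}\sum_{j=1}^k\e\bigl\la c(m,m)-c(m,m')\bigr\ra_j.
\end{equation}

The next lemma shows that, on average over $j$, the overlap under $\mu_j$ is close to its mean, which is nonnegative. This is what allows odd interactions. For a nonempty $B\subset\{1,\ldots,N\}$, let
\[
R_B(m,m')=\frac1{|B|}\sum_{i\in B}m_im_i',\qquad
w_j(B)=\bigl\la\bigl(R_B(m,m')-R_B(b_j,b_j)\bigr)^2\bigr\ra_j.
\]

\begin{lemma}\label{lem:conc}
\textup{(i)} If $\tau_j\ge K^2/|B|$ for all $j$, then $\sum_{j=1}^k\e w_j(B)\le5$. Consequently,
\begin{equation}\label{eq:taylor}
\sum_{j=1}^k\e\bigl|\la\xi(R_B(m,m'))\ra_j-\xi(R_B(b_j,b_j))\bigr|\le L.
\end{equation}
\textup{(ii)} If $s=\sum_j\tau_j$, then $\e|Y_k|\le\sqrt N(\sqrt s+\lambda s)$.
\end{lemma}

\begin{proof}
Let $v$ be a unit vector. Integration by parts against $e^{-V_j}$ gives $\e_j\partial_vV_j=0$ and
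\begin{equation}\label{eq:fisher}
0\le\e_j(\partial_vV_j)^2=\e_j\partial_v^2V_j=\frac1{\tau_j}-\zeta_j\e_j\partial_v^2\Psi_{j+1},
\end{equation}
where all functions are evaluated at $Y_{j+1}$. By \eqref{eq:der}, $\partial_v^2\Psi_{j+1}\ge\zeta_{j+1}\Var_{j+1}(v\cdot m)\ge0$.

(i) Let $1\le j<k$ and let $v$ be supported on $B$. By \eqref{eq:fisher},
\[
\Var_j(v\cdot m)=\e_j\Var_{j+1}(v\cdot m)+\Var_j(v\cdot b_{j+1})
\le\frac1{\zeta_j\zeta_{j+1}\tau_j}+\Var_j(v\cdot b_{j+1})\le|B|\kappa_j,
\]
where
\[
\kappa_j=\frac1{j(j+1)}+\e_jR_B(b_{j+1}-b_j,b_{j+1}-b_j).
\]
Since $(b_j)$ is a martingale in the cube, $\sum_{j=1}^{k-1}\e\kappa_j\le2$. In the decomposition
\[
R_B(m,m')-R_B(b_j,b_j)=R_B(m-b_j,m')+R_B(b_j,m'-b_j),
\]
the two terms are centered and orthogonal under $\la\,\cdot\,\ra_j$. Each has second moment at most $\kappa_j$, by the bound on $\Var_j(v\cdot m)$ in the directions of $m'$ and $b_j$ restricted to $B$. Thus $w_j(B)\le2\kappa_j$. Also $w_k(B)\le1$, as the variance of a variable in $[-1,1]$. This proves the first claim, and \eqref{eq:taylor} follows from Taylor's formula.

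(ii) We have $Y_{j+1}-Y_j=\tau_j\nabla V_j(Y_{j+1})+\tau_j\zeta_jb_{j+1}$. The first terms are martingale differences, with $\e|\tau_j\nabla V_j|^2\le N\tau_j$ by \eqref{eq:fisher}. The second terms have norm at most $\lambda\tau_j\sqrt N$.
\end{proof}

\subsection{Proof of the sum rule}

Let $\varphi(t)=\e\Psi/N$ along the path \eqref{eq:path}, and let $\theta(s)=s\xi'(s)-\xi(s)$. By \eqref{eq:tau} and \eqref{eq:gauss},
\[
\varphi'(t)=\frac1{2K}\sum_{j=1}^k\e\bigl\la\xi(R(m,m))-\xi'(u)R(m,m)-\xi(R(m,m'))+\xi'(q_j)r_j\bigr\ra_j.
\]
The first two terms in the bracket add up to $-\theta(u)$, up to an error $L/N$. By \eqref{eq:taylor} with $B=\{1,\ldots,N\}$, we can replace $\xi(R(m,m'))$ by $\xi(r_j)$ at a total cost $L/K$. Therefore
\begin{equation}\label{eq:phi}
\varphi'(t)\le-\frac1{2K}\sum_{j=1}^k\bigl(\theta(u)-\theta(q_j)+\e D(r_j,q_j)\bigr)+\frac LK+\frac{L\lambda}N.
\end{equation}

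Since $\Psi$ is nondecreasing in each $\tau_j$, we have $\varphi(1)\ge(\lambda N)^{-1}\e\log\sum_{m\in S}e^{\lambda\Gamma_N(m)}$. At $t=0$, the identity $\max_{|a|\le1}(ay-I(a))=\log2\ch y$ gives
\[
\Psi_k(y)\le\frac{\log|S|}\lambda+\sum_{i\le N}\log2\ch(h+y_i).
\]
If $S=\Sigma_N$ and $\lambda=1$, this holds without the first term, because $I(\pm1)=0$. By \eqref{eq:tau}, removing $K^2/N$ from every $\tau_j$ changes $\Psi$ by at most $k^3$. After this removal, the recursion applied to the last sum splits over the coordinates. In each coordinate it is the Cole-Hopf solution of the Parisi equation on $[0,u]$, since $\alpha=\zeta_j$ on $[q_j,q_{j+1})$. As $\Phi_\alpha(u,y)=\log2\ch y+\frac12(\xi'(1)-\xi'(u))$, we get
\[
\varphi(0)\le\Phi_\alpha(0,h)-\frac12\bigl(\xi'(1)-\xi'(u)\bigr)+\frac{\log|S|}{\lambda N}+\frac{k^3}N.
\]
It remains to integrate \eqref{eq:phi} and use the identities
\begin{align*}
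\frac1K\sum_{j=1}^k\bigl(\theta(u)-\theta(q_j)\bigr)&=\int_0^1s\xi''(s)\alpha(s)\,ds-\theta(1)+\theta(u),\\
2C(u)&=\xi'(1)-\xi'(u)-\theta(1)+\theta(u).
\end{align*}
This proves Proposition \ref{prop:sum}.\qed

\section{TAP free energy representation}

We first record two routine estimates, based on Gaussian concentration and the Sudakov-Fernique inequality (see \cite{BLM}). We then prove Proposition \ref{prop:bar} and Theorem \ref{thm:main}.

\subsection{Continuity and discretization}

Write $\|m\|=R(m,m)^{1/2}$.

\begin{lemma}\label{lem:reg}
There is a random variable $\Lambda$ with $\e\Lambda^4\le L$ such that, for all $m,m'\in[-1,1]^N$,
\[
|X_N(m)|\le\Lambda N,\qquad|\FT(m)|\le\Lambda,\qquad|\FT(m)-\FT(m')|\le\Lambda\|m-m'\|^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\sqrt N\Lambda_p$ be the maximum of $\sum g_{i_1,\ldots,i_p}v^1_{i_1}\cdots v^p_{i_p}$ over Euclidean unit vectors $v^1,\ldots,v^p$. Compare this process with $\sum_{l\le p}z^l\cdot v^l$, where the $z^l$ are independent standard Gaussian vectors. Since $1-\prod_la_l\le\sum_l(1-a_l)$ for $a_l\in[-1,1]$, the Sudakov-Fernique inequality gives $\e\Lambda_p\le p$. By concentration, $(\e\Lambda_p^4)^{1/4}\le Lp$. Now
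\[
|X_N(m)-X_N(m')|\le N\|m-m'\|\sum_{p\ge2}p|\beta_p|\Lambda_p,
\]
while $X_N(0)=0$ and $\sum_pp^2|\beta_p|<\infty$. Finally, $C$ is Lipschitz, and $I$ is H\"older continuous of order $1/2$ because $I'$ is square integrable.
\end{proof}

\begin{lemma}\label{lem:net}
Let $Q\subset[0,1]$ be a nonempty closed interval and let $n,N\ge1$. There exist $u\in Q$ and a set $S\subset[-1,1]^N$ with $1\le|S|\le n^N$ such that $R(m,m)\in Q\cap[u,u+1/N]$ on $S$ and
\[
T_N(Q)\le\frac1N\e\max_{m\in S}\Gamma_N(m)+C(u)+Ln^{-1/2}+LN^{-1/3}.
\]
\end{lemma}

\begin{proof}
Cover $[-1,1]^N$ by $n^N$ cubes of side $2/n$. From each cube pick one point with self-overlap in $Q$, if there is one. By Lemma \ref{lem:reg}, restricting the maximum to these points costs at most $Ln^{-1/2}$. Split them into at most $N$ groups, within each of which the self-overlap varies by at most $1/N$. The maximum of $\FT$ over a group is sub-Gaussian around its mean, with variance parameter $\xi(1)/N$. Hence the expected maximum over all groups exceeds the largest of these means by at most $(2\xi(1)N^{-1}\log N)^{1/2}$. Let $S$ be the group with the largest mean, and let $u$ be its smallest self-overlap.
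\end{proof}

\subsection{Proof of Proposition \ref{prop:bar}}

Fix $n\ge1$. For $(\sigma^1,\ldots,\sigma^n)\in\Sigma_N^n$, put
\[
\bs=\frac1n\sum_{\ell\le n}\sigma^\ell,\qquad R_{\ell\ell'}=R(\sigma^\ell,\sigma^{\ell'}),\qquad d=\frac1{n^2}\sum_{\ell\ne\ell'}|R_{\ell\ell'}-q|.
\]
For a fixed tuple, the external field cancels in $\sum_\ell H_N(\sigma^\ell)-nH_N(\bs)$. This variable is therefore centered Gaussian, with variance
\[
A=N\Bigl(\sum_{\ell,\ell'}\xi(R_{\ell\ell'})-2n\sum_\ell\xi(R(\sigma^\ell,\bs))+n^2\xi(R(\bs,\bs))\Bigr).
\]
Let $q'=q+(1-q)/n$. Both $n^{-1}\sum_\ell|R(\sigma^\ell,\bs)-q'|$ and $|R(\bs,\bs)-q'|$ are at most $d$. Since $\xi$ is Lipschitz on $[-1,1]$ and $n\xi(q')\ge n\xi(q)+\xi'(q)(1-q)$,
\begin{equation}\label{eq:onsager}
\begin{split}
\frac A{2nN}&\le\frac12\bigl(\xi(1)+(n-1)\xi(q)-n\xi(q')\bigr)+Lnd\\
&\le C(q)+Lnd\le C(R(\bs,\bs))+Lnd+\frac Ln.
\end{split}
\end{equation}
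This is where the Onsager correction appears.

Next, if the spins $\sigma_i^\ell$ are independent with means $a_i$, then each tuple with $\bs=a$ has probability $\exp(n\sum_iI(a_i))$. These probabilities add up to at most $1$, and $\bs$ takes $(n+1)^N$ values. So the function $U=\sum_\ell H_N(\sigma^\ell)-n\Gamma_N(\bs)-A/2$ satisfies
\[
\e\sum_{\Sigma_N^n}e^U=\sum_{\Sigma_N^n}\exp\Bigl(n\sum_{i\le N}I(\bs_i)\Bigr)\le(n+1)^N.
\]
For each realization of the disorder and of $\mu$, the Gibbs variational inequality for $\mu^{\otimes n}$ gives
\[
\la U\ra_\mu-n\sum_\sigma\mu(\sigma)\log\mu(\sigma)\le\log\sum_{\Sigma_N^n}e^U.
\]
Note that $\la H_N\ra_\mu-\sum_\sigma\mu(\sigma)\log\mu(\sigma)=NF_N-\KL(\mu|G_N)$. We divide by $nN$, take expectations, and apply Jensen's inequality and \eqref{eq:onsager}. With $\delta=\e\la|R(\sigma^1,\sigma^2)-q|\ra_\mu\le2$, this yields
\[
\e F_N-\frac1N\e\KL(\mu|G_N)\le\e\la\FT(\bs)\ra_\mu+Ln\delta+\frac{L\log(n+1)}n.
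\]
Since $\la\|\bs-b\|^2\ra_\mu\le1/n$, Lemma \ref{lem:reg} lets us replace $\bs$ by $b$ at a cost $Ln^{-1/4}$. Take $n=\lceil\delta^{-4/5}\rceil$, or let $n\to\infty$ if $\delta=0$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Since $T_N(Q)$ is increasing in $Q$, it is enough to show that, for every $\eps>0$,
\begin{align}
\limsup_{N\to\infty}T_N\bigl([\qp-\eps,1]\bigr)&\le F+L\eps,\label{eq:upper}\\
\liminf_{N\to\infty}T_N\bigl([\qp-\eps,\qp+\eps]\bigr)&\ge F,\label{eq:lower}
\end{align}
and that $T_N(Q)$ converges for each nonempty closed interval $Q\subset[0,1]$.

In both bounds we apply Proposition \ref{prop:sum} to the quantiles of $\ap$ truncated at $u$. That is, for $j<K$ we let $q_j$ be the smaller of $u$ and $\min\{s\in[0,1]:\ap(s)\ge j/K\}$. Then $|\alpha-\ap|\le1/K$ on $[0,u)$ and $\alpha=1$ on $[u,1]$. By \eqref{eq:lip} and \eqref{eq:parisi},
\begin{equation}\label{eq:quant}
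\PP(\alpha)\le F+\frac LK+L(\qp-u)_+.
\end{equation}

\subsubsection{The upper bound}

Take $u$ and $S$ from Lemma \ref{lem:net} with $Q=[\qp-\eps,1]$. In Proposition \ref{prop:sum}, drop the terms $D\ge0$ and bound the sum over $S$ from below by its largest term. Together with \eqref{eq:quant}, this gives
\[
\limsup_{N\to\infty}T_N(Q)\le F+L\eps+\frac L{\sqrt n}+\frac LK+\frac{\log n}\lambda.
\]
Let $k\to\infty$, so that $\lambda\to\infty$, and then let $K,n\to\infty$. This proves \eqref{eq:upper}.

\subsubsection{The lower bound}

Take $S=\Sigma_N$, $u=1$ and $k=K$, and write $w_j=w_j(\{1,\ldots,N\})$. The first two terms in Proposition \ref{prop:sum} now add up to $\e F_N$, which tends to $F$. By \eqref{eq:quant} and Lemma \ref{lem:conc}(i), for each $K$ and all large $N$,
\begin{equation}\label{eq:small}
\sum_{j=1}^K\int_0^1\e\bigl(D(r_j,q_j)+w_j\bigr)\,dt\le L.
\end{equation}
Fix $\eta\in(0,1)$, and let $c_\eta>0$ be the minimum of $D(r,q)$ over $|r-q|\ge\eta$. Because $\qp$ is in the support of $\ap$, the number of indices $j$ with $|q_j-\qp|\le\eta$ tends to infinity with $K$. By \eqref{eq:small}, we can therefore fix $K$ so that, for all large $N$, there are such an index $j\ge1$ and a time $t\in(1-\eta,1)$ with
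\[
\e D(r_j,q_j)\le c_\eta\eta,\qquad\e w_j\le\eta^2.
\]
For these $j$ and $t$, we have $\e|r_j-q_j|\le2\eta$, and hence
\begin{equation}\label{eq:overlap}
\e|r_j-\qp|\le3\eta,\qquad\e\bigl\la|R(m,m')-\qp|\bigr\ra_j\le4\eta.
\end{equation}

We check that $\mu_j$ is close to $G_N$ in entropy. The measure $\mu_k$ is the Gibbs measure of a Hamiltonian that differs from $H_N$ by at most $\eta\Lambda N+\sqrt N|Y_k|$ everywhere on $\Sigma_N$. So $\KL(\mu_k|G_N)$ is at most twice this quantity. For large $N$, the sum of the variances in \eqref{eq:path} is at most $\eta\xi'(1)+K^3/N\le L\eta$. Since $\mu_j=\e_j\mu_k$, convexity of the relative entropy and Lemma \ref{lem:conc}(ii) give
\[
\e\KL(\mu_j|G_N)\le\e\KL(\mu_k|G_N)\le LN\sqrt\eta.
\]

Proposition \ref{prop:bar}, applied to $\mu_j$ with $q=\qp$, now shows that $\e\FT(b_j)\ge\e F_N-L\eta^{1/5}$. By \eqref{eq:overlap}, the self-overlap $r_j$ of $b_j$ lies outside $Q=[\qp-\eps,\qp+\eps]$ with probability at most $3\eta/\eps$. Since $|\FT|\le\Lambda$,
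\[
T_N(Q)\ge\e\FT(b_j)-2\e\bigl(\Lambda\mathbf 1_{\{r_j\notin Q\}}\bigr)\ge\e F_N-L\eta^{1/5}-L\sqrt{\eta/\eps}.
\]
Letting $N\to\infty$ and then $\eta\downarrow0$ proves \eqref{eq:lower}.

\subsubsection{Existence of the inner limits}

This step is the Guerra-Toninelli argument. Given $Q$, $n$ and $N$, take $u$ and $S$ from Lemma \ref{lem:net}. For $M\ge N$, split $\{1,\ldots,M\}$ into $\ell=\lfloor M/N\rfloor$ blocks $B_1,\ldots,B_\ell$ of size $N$ and a remainder. Let $S'$ consist of the $m\in[-1,1]^M$ whose restrictions $m^1,\ldots,m^\ell$ to the blocks lie in $S$ and whose other coordinates equal $\sqrt u$. The self-overlaps on $S'$ lie in $Q\cap[u,u+1/N]$, and $|S'|\le n^M$.

Run the recursion \eqref{eq:rec} on $S'$, in dimension $M$, with $\tau_j=K^2/N$ and
\[
x_m=\sqrt t\,X_M(m)+\sqrt{1-t}\sum_{a\le\ell}X_N^a(m^a)+\sum_{i\le M}\bigl(hm_i-I(m_i)\bigr),
\]
where the $X_N^a$ are copies of $X_N$, independent of each other and of $X_M$. By \eqref{eq:tau},
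\begin{equation}\label{eq:ends}
0\le\frac1M\Bigl(\Psi-\max_{m\in S'}x_m\Bigr)\le\frac{\log n}\lambda+\frac{k^3}N.
\end{equation}
In \eqref{eq:gauss} we now have $c=M\xi(R)-N\sum_a\xi(R_{B_a})$, with $R$ normalized by $M$. On $S'$ we have $c(m,m)\ge-LM/N$, and convexity of $\xi$ on $[0,1]$ gives $c(b_j,b_j)\le(M-\ell N)\xi(u)\le LN$. Applying \eqref{eq:taylor} to each block and to $\{1,\ldots,M\}$, we can replace $\la c(m,m')\ra_j$ by $c(b_j,b_j)$ and obtain
\[
\frac1M\frac d{dt}\e\Psi\ge-L\Bigl(\frac1K+\frac\lambda N+\frac{\lambda N}M\Bigr).
\]
At $t=1$ we have $x=\Gamma_M$. At $t=0$, $\e\max x_m$ differs from $\ell\,\e\max_S\Gamma_N$ by at most $LN$. Thus \eqref{eq:ends} and Lemma \ref{lem:net} give
\[
\liminf_{M\to\infty}T_M(Q)\ge T_N(Q)-L\Bigl(\frac1{\sqrt n}+\frac1K+\frac{k^3}N+\frac1{N^{1/3}}\Bigr)-\frac{\log n}\lambda.
\]
Take the upper limit in $N$, then let $k\to\infty$, and then $K,n\to\infty$. It follows that $T_N(Q)$ converges, which completes the proof of Theorem \ref{thm:main}.\qed

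\section{TAP free energy for pure states at low temperature}

To prove Theorem \ref{thm:pure}, we use one more standard fact \cite[Sections 2.4 and 3.7]{PanBook}. In a generic model, the array $(R_{\ell\ell'})_{\ell\ne\ell'}$ of overlaps of samples from $G_N$, averaged over the disorder, converges in distribution to $(\omega^\ell\cdot\omega^{\ell'})_{\ell\ne\ell'}$. Here the $\omega^\ell$ are independent samples from a random probability measure on the sphere of radius $\sqrt{\qp}$ in a separable Hilbert space.

Fix $\eps\in(0,1)$ and sample $\sigma$ from $G_N$; from now on $\e$ includes this sampling. Let $W=G_N(\Sigma_N(\sigma))$, and let $\mu$ be $G_N$ conditioned on $\Sigma_N(\sigma)$, with barycentre $b=m(\sigma)$. Then
\[
\limsup_{N\to\infty}\e(1-W)^n\le\p\bigl(\omega^1\cdot\omega^\ell\le\qp-\eps\text{ for }2\le\ell\le n+1\bigr).
\]
The right side tends to $0$ as $n\to\infty$, because $\omega^1$ almost surely lies in the support of the random measure. So $1/W$ is tight. Moreover,
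\[
\KL(\mu|G_N)=\log\frac1W\le\log\frac1{G_N(\sigma)}\le N(\log2+2\Lambda),
\]
and therefore $\e\KL(\mu|G_N)=o(N)$.

If $\omega^1\cdot\omega^2$ and $\omega^1\cdot\omega^3$ are at least $\qp-\eps$, the triangle inequality gives $\omega^2\cdot\omega^3\in[\qp-4\eps,\qp]$. Hence
\[
\lim_{N\to\infty}\e\Bigl[W^2\mu^{\otimes2}\bigl(|R(\rho^1,\rho^2)-\qp|\ge5\eps\bigr)\Bigr]=0.
\]
By tightness, $\la|R(\rho^1,\rho^2)-\qp|\ra_\mu\le6\eps$ with probability tending to one. On this event, $R(b,b)\ge\qp-6\eps$.

Let $Z=\FT(b)-F$. Proposition \ref{prop:bar} gives $\liminf_N\e Z\ge-L\eps^{1/5}$. The bound \eqref{eq:upper} with $6\eps$ in place of $\eps$, Gaussian concentration of the constrained maximum and Lemma \ref{lem:reg} give $\limsup_N\e Z_+\le L\eps$. Thus $\limsup_N\e|Z|\le L\eps^{1/5}$. Since $\e Z^4\le L$ and $F_N\to F$ in mean square, Theorem \ref{thm:pure} follows.\qed

\end{document}
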